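\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Obj}{\mathrm{Obj}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator*{\avg}{avg}

\title{Nearly Tight Bounds for\\ Max-over-Separate Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A max-over-separate scoring rule grades a forecaster only on the dimension in which her forecast is most surprising. Li, Hartline, Shan and Wu showed that the best such rule provides at least $1/8$ of the optimal incentive to acquire information. We improve the approximation factor from $8$ to $13/6$, for every dimension and every distribution of posteriors. We also show that the factor is at least $7/2-\sqrt2>2.085$. Thus it is not $2$, and our upper bound is within $4\%$ of the truth. For a principal who knows only the prior we find the factor exactly: it is $4$ for a single max-over-separate rule and $3$ for a lottery over such rules.
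\end{abstract}

\section{Introduction}

A principal who pays for a forecast wants the forecaster to learn something before reporting. \citet{LHSW} model this as an optimization problem. The forecaster either keeps the prior or exerts effort and observes a signal. She then reports the mean of an $n$-dimensional state. Among proper scoring rules with scores in $[0,1]$, the principal seeks the one under which effort raises the expected score the most.

The optimal rule may depend on the whole distribution of posteriors and may combine many dimensions of the state. A \emph{max-over-separate} rule is much simpler: the forecaster picks one dimension and is graded on that dimension alone. The main approximation result of \citet[Theorem~4]{LHSW} is that, on rectangular state spaces, the optimal max-over-separate rule is an $8$-approximation. An instructor who considers grading this way would like to know how much of that loss is real. This paper answers the question to within $4\%$.

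\paragraph{Main Results.}
Up to domination, a max-over-separate rule is described by one number, the expected score $c$ of an uninformed forecaster. We call $c$ the \emph{baseline}. The rule analyzed by \citet{LHSW} has $c=1/2$. The loss from simplicity depends on what the principal knows when she sets the baseline.

\begin{center}
\begin{tabular}{llcc}
\hline
Principal knows & Rule & Lower bound & Upper bound\\
\hline
the prior & single baseline & $4$ & $4$\\
the prior & lottery over baselines & $3$ & $3$\\
the distribution of posteriors & optimal baseline & $7/2-\sqrt2$ & $13/6$\\
\hline
\end{tabular}
\end{center}

The first two rows are exact (Theorems~\ref{thm:prior} and~\ref{thm:priorlb}). The factor $4$ is attained by $c=1/2$, and the factor $3$ by a fair coin between $c=1/3$ and $c=2/3$. Both rules use only the prior mean.

The last row is our main result (Theorems~\ref{thm:main} and~\ref{thm:lb}). The upper bound assumes neither symmetry nor independence, and the optimal baseline is found by comparing at most $2n$ candidates. When all dimensions have the same prior mean, the worst-case factor is exactly $2$. It is natural to conjecture that $2$ is the answer in general. We disprove this with an example that has only two distinct prior means. We do not determine the exact constant, which lies between $2.085$ and $2.167$.

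\paragraph{Related Work.}
The model, the max-over-separate format and the representation of scoring rules by bets are due to \citet{LHSW}. Their proof of the factor $8$ symmetrizes the distribution and enlarges the state space, at costs of $2$ and $4$. They also give a betting mechanism that is a $2$-approximation (their Proposition~1). Its bets may involve several dimensions, so it is not max-over-separate. Our rules restrict their betting mechanisms to bets on one dimension. We know of no earlier improvement of the factor $8$, and of no earlier lower bound.

Later work has mostly varied the model. \citet{HSLW} study multi-dimensional effort, \citet{CY} a principal with partial knowledge of the information structure, and \citet{LS} a risk-averse forecaster. Max-over-separate rules have been used to grade text by \citet{WH} and \citet{LWHC}.

Three ideas from other areas enter our proofs. We bound the optimum by a flow between types, as \citet{CDW} do for auction revenue; our flow is on the boundedness constraints, and its construction is different. The functions that we call admissible are the quasi-concave functions of interpolation theory \citep{BS}, with a change of variable and an extra bound on the slope. Our lower bounds build on the fact that the radius of a set in $\ell_1^n$ can be almost as large as its diameter, which is known from the study of Jung's constant \citep{Boh,Dol}.

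\section{Application to Exam Grading}
\label{sec:exam}

A small exam shows the two sources of loss. A course has four chapters, and the exam has one True/False question for each pair $W$ of chapters. Write $\theta_W=1$ if the answer is True and $\theta_W=0$ otherwise. Each answer is True with prior probability $m\le1/2$. A student who studies observes a uniformly random chapter $x$. Her belief moves to $m+\delta$ on the three questions that involve $x$ and to $m-\delta$ on the others, where $\delta>0$ is small.

\paragraph{One Question.}
With baseline $1/2$, the student picks a question and a sign and receives $\frac12\pm\frac{\theta_W-m}{2(1-m)}$. Studying gains her $\frac{\delta}{2(1-m)}$. If instead she picks a question and receives $\theta_W$, the baseline is $m$ and studying gains her $\delta$. For small $m$, a well chosen baseline almost doubles the incentive.

\paragraph{Several Questions.}
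Now let the student pick a chapter. She earns half a point for each True question that involves it, and the smallest of the four chapter totals is subtracted. Any two chapters share a question, so their totals differ by at most $1$, and the score lies in $[0,1]$. Studying gains her $3\delta/2$. The boundedness constraint only limits the differences between bets, and overlapping bets on several questions exploit this. With more chapters the gain approaches $2\delta$.

\section{Preliminaries}
\label{sec:prelim}

After rescaling, a rectangular state and report space is $\Theta=R=[0,1]^n$, and the score bound is $1$. Let $F$ be the distribution of the posterior mean $r\in R$. Its mean $\mu$ is the prior mean. All expectations are over $r\sim F$. A dimension with $\mu_i\in\{0,1\}$ is almost surely constant and can be deleted, so we assume $\mu\in(0,1)^n$.

As in \citet{LHSW}, a proper scoring rule for the mean is given by a convex function $u$, subgradients $\xi(r)$ of $u$, and a normalization $\kappa$:
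\[
S(r,\theta)=u(r)+\xi(r)\cdot(\theta-r)+\kappa(\theta).
\]
The incentive for effort is $\Obj(S,F)=\E[u(r)]-u(\mu)$. Some $\kappa$ puts all scores in $[0,1]$ if and only if
\begin{equation}\label{eq:bounded}
u(\theta)-u(r)-\xi(r)\cdot(\theta-r)\le1\qquad\text{for all } r,\theta .
\end{equation}
The benchmark $\OPT(F)$ is the supremum of the objective subject to \eqref{eq:bounded}.

\subsection{Menus of Bets}

A \emph{bet} is an affine function on $\Theta$. A finite menu of bets is \emph{feasible} if any two of its bets differ by at most $1$ on $\Theta$. Let $h_r$ be the bet that is largest at $r$, with ties broken in a fixed order. The \emph{value} of the menu is
\[
\E[h_r(r)]-h_\mu(\mu)=\E[h_r(r)-h_\mu(r)].
\]

The benchmark $\OPT(F)$ is the supremum of the values of feasible menus. Indeed, the maximum of a feasible menu satisfies \eqref{eq:bounded}. Conversely, under \eqref{eq:bounded} the bets $\theta\mapsto u(r)+\xi(r)\cdot(\theta-r)$ lie between $u-1$ and $u$. They therefore differ by at most $1$ and have uniformly bounded slopes, and maxima of finitely many of them approximate $u$ uniformly.

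\subsection{Max-over-Separate Scoring Rules}

\begin{definition}[\citealp{LHSW}]\label{def:mos}
A scoring rule is \emph{max-over-separate} if there are convex functions $u_1,\dots,u_n$ of one variable, with subgradients $\xi_1,\dots,\xi_n$, and a constant $\kappa$ such that
\[
S(r,\theta)=u_i(r_i)+\xi_i(r_i)(\theta_i-r_i)+\kappa,\qquad i\in\arg\max\nolimits_{i'}u_{i'}(r_{i'}).
\]
We consider only such rules with scores in $[0,1]$. The \emph{baseline} of $S$ is $S(\mu,\mu)$.
\end{definition}

To treat upward and downward bets alike, put $\theta_{n+i}=1-\theta_i$, and likewise for $r$ and $\mu$. The index $j$ ranges over $1,\dots,2n$, and $\cM=\{\mu_1,\dots,\mu_{2n}\}$. For $c\in[0,1]$ and $m\in(0,1)$ let
\[
\tau(c,m)=\min\Big\{\frac cm,\ \frac{1-c}{1-m}\Big\}.
\]
The rule $S_c$ gives the forecaster the best of the $2n$ bets $c+\tau(c,\mu_j)(\theta_j-\mu_j)$, each of which takes values in $[0,1]$. It is max-over-separate with baseline $c$, and
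\[
\Obj(S_c,F)=\E[\phi_r(c)],\qquad\text{where}\quad \phi_r(c)=\max_j\ \tau(c,\mu_j)(r_j-\mu_j)^+ .
\]
We call $\phi_r$ the \emph{profile} of $r$.

\begin{lemma}\label{lem:baseline}
Every max-over-separate rule $S$ with baseline $c$ has $\Obj(S,F)\le\Obj(S_c,F)$. Moreover, $\Obj(S_c,F)$ is maximized at some $c\in\cM$.
\end{lemma}

\begin{definition}\label{def:adm}
A function $g:[0,1]\to[0,\infty)$ is \emph{admissible} if for all $m<m'$,
\begin{equation}\label{eq:adm}
m\,g(m')\le m'g(m),\qquad (1-m')g(m)\le(1-m)g(m'),\qquad g(m)-g(m')\le m'-m .
\end{equation}
Equivalently, every line through two points of the graph of $g$ is nonnegative on $[0,1]$ and has slope at least $-1$.
\end{definition}

\begin{lemma}\label{lem:adm}
\begin{enumerate}[(i)]
\item Maxima and convex combinations of admissible functions are admissible.
\item A continuous piecewise linear $g$ is admissible if and only if, on each piece, $g-mg'\ge0$, $g+(1-m)g'\ge0$ and $g'\ge-1$.
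\item Every profile is admissible, with $\phi_r(c)\le1-c$ and $\phi_r(\mu_j)\ge r_j-\mu_j$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{apx:prelim}.

\section{Scoring Rules Based on the Prior Mean}
\label{sec:prior}

In this section the principal chooses her rule without knowing $F$. The objective value of a lottery over rules is the expected objective value of the rule drawn.

\subsection{Approximation Guarantees}

\begin{theorem}\label{thm:prior}
For every $n$ and every distribution $F$ on $[0,1]^n$:
\begin{enumerate}[(i)]
\item $\OPT(F)\le4\,\Obj(S_{1/2},F)$;
\item $\OPT(F)\le3\cdot\frac12\big(\Obj(S_{1/3},F)+\Obj(S_{2/3},F)\big)$;
\item if $\cM=\{m,1-m\}$, then $\OPT(F)\le2\cdot\frac12\big(\Obj(S_m,F)+\Obj(S_{1-m},F)\big)$.
\end{enumerate}
\end{theorem}

The proof compares each bet with the bet chosen at the prior. Any line that lies above the profile bounds the gain.

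\begin{lemma}\label{lem:line}
Fix $r$. Let $\ell$ be an affine function that is nonnegative on $[0,1]$, has slope at least $-1$, and satisfies $\ell\ge\phi_r$ on $\cM$. Then in every feasible menu, $h_r(r)-h_\mu(r)\le\ell(0)+\ell(1)$.
\end{lemma}

\begin{proof}
Write $h_r-h_\mu=\sum_j\beta_j(\theta_j-\mu_j)-\pi$, where $\beta_j\ge0$ and $\beta_i\beta_{n+i}=0$ for each $i$. Since $h_\mu$ is the best bet at $\mu$, we have $\pi\ge0$. The maximum and minimum of $h_r-h_\mu$ on the cube lie in $[-1,1]$, so
\[
\sum_j\beta_j(1-\mu_j)\le1+\pi,\qquad \sum_j\beta_j\mu_j\le1-\pi .
\]
Also $r_j-\mu_j\le\ell(\mu_j)=(1-\mu_j)\ell(0)+\mu_j\ell(1)$. Hence
\[
h_r(r)-h_\mu(r)\le(1+\pi)\ell(0)+(1-\pi)\ell(1)-\pi\le\ell(0)+\ell(1),
\]
where the last step uses $\ell(0)-\ell(1)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prior}]
In each part we apply Lemma~\ref{lem:line} to every $r$ and take expectations.

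For (i), take the constant $\ell=2\phi_r(1/2)$. It lies above $\phi_r$ by \eqref{eq:adm}.

For (ii), take $\ell(m)=\frac32\big[(1-m)\phi_r(\frac13)+m\,\phi_r(\frac23)\big]$. Its slope is at least $-1$ because $\phi_r(\frac13)\le\frac23$. By \eqref{eq:adm}, the first term alone is at least $\phi_r(m)$ for $m\le\frac13$, and the second is for $m\ge\frac23$. In between, \eqref{eq:adm} gives $\phi_r(\frac13)\ge\frac{\phi_r(m)}{3m}$ and $\phi_r(\frac23)\ge\frac{\phi_r(m)}{3(1-m)}$. Therefore
\[
\ell(m)\ge\frac12\Big(\frac{1-m}{m}+\frac m{1-m}\Big)\phi_r(m)\ge\phi_r(m).
\]

For (iii), take the line that agrees with $\phi_r$ at $m$ and $1-m$, or the constant $\phi_r(1/2)$ if $m=1/2$. Then $\ell(0)+\ell(1)=\phi_r(m)+\phi_r(1-m)$.
\end{proof}

\subsection{Tightness}

The three constants cannot be improved. For the first two, this is so even if the principal knows the entire prior.

\begin{theorem}\label{thm:priorlb}
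For every $\delta>0$ there are $n$ and a prior $D$ on $\{0,1\}^n$ such that:
\begin{enumerate}[(i)]
\item for every max-over-separate rule $S$, some signal with prior $D$ induces an $F$ with $\OPT(F)>(4-\delta)\Obj(S,F)$;
\item for every lottery $S$ over such rules, some signal with prior $D$ induces an $F$ with $\OPT(F)>(3-\delta)\Obj(S,F)$.
\end{enumerate}
Moreover, for every $m\in(0,1/2]$ there is an $F$, with all $\mu_i=m$, such that $\OPT(F)>(2-\delta)\Obj(S,F)$ for every max-over-separate rule $S$.
\end{theorem}

The proof, in Appendix~\ref{apx:priorlb}, uses larger versions of the exam in Section~\ref{sec:exam}. Questions with prior mean $1/2$ call for a central baseline, and questions with a very small prior mean call for an extreme one. The principal does not know which questions the student will learn about.

\section{Optimal Max-over-Separate Scoring Rules}
\label{sec:opt}

We now let the baseline depend on $F$. By Lemma~\ref{lem:baseline}, the optimal max-over-separate rule has objective value
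\[
V=V(F)=\max_{c\in\cM}\ \E[\phi_r(c)].
\]

\subsection{Approximation for General Distributions}

\begin{theorem}\label{thm:main}
For every $n$ and every distribution $F$ on $[0,1]^n$, we have $\OPT(F)\le\frac{13}{6}\,V(F)$.
\end{theorem}

\paragraph{Interpretations}
Lemma~\ref{lem:line} uses only the constraints between each bet and the bet at the prior. A bound that holds separately for each report in this way also yields a lottery that does not depend on $F$, so by Theorem~\ref{thm:priorlb} it cannot give a factor below $3$. To do better we use the constraints between the bets of different informed forecasters. These prevent a single menu from taking full advantage of both kinds of question.

\paragraph{Proof Outline}
The theorem follows from three lemmas, proved in Appendix~\ref{apx:main}. The first is weak duality. For $U\subseteq R$ write $U^c=R\setminus U$.

\begin{lemma}\label{lem:flow}
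Let $f$ be a finite measure on $R\times R$ such that, for every measurable $U\subseteq R$ and every $i\le n$,
\begin{align}
f(U\times R)-f(R\times U)&\le F(U),\label{eq:net}\\
\int_U(r_i-\mu_i)\dd F&\le(1-\mu_i)\,f(U\times U^c)+\mu_i\,f(U^c\times U).\label{eq:cut}
\end{align}
Then $\OPT(F)\le f(R\times R)$.
\end{lemma}

The second lemma raises the profiles until all baselines are equally good.

\begin{lemma}\label{lem:pad}
There are admissible functions $g_r$, continuous and piecewise linear with breakpoints in $\cM$, and depending continuously on $r$, such that $g_r\ge\phi_r$ on $\cM$ and $\E[g_r(m)]=V$ for all $m\in[0,1]$.
\end{lemma}

The third is an inequality for functions of one variable. Let $T=13/6$ and define
\[
k(m)=\frac{T}{2\max\{m,1-m\}^2},\qquad d(m)=\frac35+\frac{29}{48}\,\ind{\tfrac15\le m\le\tfrac45}.
\]
Then $\int_0^1k=T$ and $\int_0^1d=\frac{77}{80}<1$. Also $0\le d\le k$, since $k\ge\frac{13}{12}$ everywhere and $k\ge\frac{13}{12}\cdot\frac{25}{16}>\frac{289}{240}$ on $[\frac15,\frac45]$.

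\begin{lemma}\label{lem:path}
Let $s$ be continuous and piecewise linear on $[0,1]$. Suppose that $\alpha=s-ms'$ and $\beta=s+(1-m)s'$ take values in $[-1,1]$. Then for every $m_0\in(0,1)$,
\begin{equation}\label{eq:path}
\int_0^1k\,\alpha\beta\dd m+(1-2m_0)\int_0^1d\,s'\dd m+2\min\{s(m_0),\,-s(1-m_0)\}\le T-2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $V=0$, then $r=\mu$ almost surely and $\OPT(F)=0$. Assume $V>0$, and take $g_r$ from Lemma~\ref{lem:pad}. For $m\notin\cM$, let $A_m$ and $B_m$ be the measures on $R$ whose densities with respect to $F$ are
\[
\frac{g_r(m)-m\,g_r'(m)}{V}\qquad\text{and}\qquad\frac{g_r(m)+(1-m)\,g_r'(m)}{V}.
\]
They are nonnegative by Lemma~\ref{lem:adm}(ii). They are probability measures because $\E[g_r(m)]=V$ for all $m$, which also gives $\E[g_r'(m)]=0$. Define
\[
f=V\int_0^1\Big(\frac{k+d}{2}\,A_m\otimes B_m+\frac{k-d}{2}\,B_m\otimes A_m\Big)\dd m .
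\]
This is a nonnegative measure of total mass $TV$. It remains to check the two conditions of Lemma~\ref{lem:flow}.

Since $g_r'\ge-1$ and $\int d<1$, condition \eqref{eq:net} holds:
\[
f(U\times R)-f(R\times U)=-\int_U\int_0^1d(m)\,g_r'(m)\dd m\dd F\le F(U).
\]

For \eqref{eq:cut}, fix $U$ and put $s(m)=\frac2V\int_Ug_r(m)\dd F-1$. Then $\alpha=2A_m(U)-1$ and $\beta=2B_m(U)-1$ lie in $[-1,1]$, and $\alpha-\beta=-s'$. Expanding the products gives
\[
f(U\times U^c)=\frac V4\int_0^1\big[k(1-\alpha\beta)-d\,s'\big],\qquad
f(U^c\times U)=\frac V4\int_0^1\big[k(1-\alpha\beta)+d\,s'\big].
\]
So the right side of \eqref{eq:cut} equals
\[
\frac V4\Big(T-\int_0^1k\,\alpha\beta-(1-2\mu_i)\int_0^1d\,s'\Big).
\]
The left side is at most $\int_Ug_r(\mu_i)\dd F$. It also equals $\int_{U^c}(\mu_i-r_i)\dd F$, which is at most $\int_{U^c}g_r(1-\mu_i)\dd F$. It is therefore at most
\[
\frac V4\big(2+2\min\{s(\mu_i),\,-s(1-\mu_i)\}\big).
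\]
Lemma~\ref{lem:path} with $m_0=\mu_i$ now gives \eqref{eq:cut}.
\end{proof}

\subsection{Inapproximation within a Factor of Two}

\begin{theorem}\label{thm:lb}
For every $\delta>0$ there is a finitely supported $F$, with only two distinct values among $\mu_1,\dots,\mu_n$, such that $\OPT(F)>(\frac72-\sqrt2-\delta)\,V(F)$.
\end{theorem}

The construction, in Appendix~\ref{apx:lb}, has two groups of questions. The first group has a moderate prior mean and the second a very small one. We start with an exam that loses a factor of $2$ and add two signals that move all beliefs in the first group up or down together. These signals make all baselines equally good without improving the best one. An unrestricted menu profits from them, because a bet on the first group can be hedged on the second.

Theorems~\ref{thm:main} and~\ref{thm:lb} place the worst-case ratio of $\OPT(F)$ to $V(F)$ in the interval $[\frac72-\sqrt2,\frac{13}6]$. Its exact value remains open.

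\appendix

\section{Missing Proofs in Preliminaries}
\label{apx:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:baseline}]
Fix $r$ and let $h=S(r,\cdot)$. For some $j$ and some $\beta\ge0$ we have $h(\theta)=h(\mu)+\beta(\theta_j-\mu_j)$. Properness gives $h(\mu)\le c$. We claim that $h(r)-c\le\phi_r(c)$, which proves the first statement.

The claim is clear if $r_j\le\mu_j$, so let $r_j>\mu_j$. Since $h\ge0$ at $\theta_j=0$, we have $\beta\le c/\mu_j$, and so $h(r)-c\le\frac{c}{\mu_j}(r_j-\mu_j)$. Since $h\le c$ at $\theta_j=\mu_j$ and $h\le1$ at $\theta_j=1$, we also have $h(r)-c\le\frac{1-c}{1-\mu_j}(r_j-\mu_j)$. Together these give the claim.

Between consecutive points of $\cM$, each $\phi_r$ is a maximum of affine functions and hence convex. It is nondecreasing to the left of $\cM$ and nonincreasing to the right. The same holds for $\E[\phi_r]$, which proves the second statement.
\end{proof}

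\begin{proof}[Proof of Lemma~\ref{lem:adm}]
Each inequality in \eqref{eq:adm} is preserved by maxima and by convex combinations, which gives (i). The inequalities say that $g(m)/m$ is nonincreasing and that $g(m)/(1-m)$ and $g(m)+m$ are nondecreasing. Differentiating gives (ii).

For (iii), the function $c\mapsto\tau(c,\mu_j)(r_j-\mu_j)^+$ has two linear pieces. One is a nonnegative multiple of $c$. The other is a multiple of $1-c$ with coefficient $(r_j-\mu_j)^+/(1-\mu_j)\in[0,1]$. So the function is admissible and at most $1-c$, and its value at $\mu_j$ is $(r_j-\mu_j)^+$. Take the maximum over $j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:priorlb}}
\label{apx:priorlb}

In both of our lower bound constructions, every posterior mean is within a small $\epsilon>0$ of $\mu$ in each coordinate. Any such $F$ with mean $\mu$ is induced by a signal whose prior $D$ is the product distribution on $\{0,1\}^n$ with mean $\mu$. Indeed, for small $\epsilon$ the formula
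\[
G_r(\theta)=D(\theta)\Big(1+\sum_{i=1}^n\frac{(r_i-\mu_i)(\theta_i-\mu_i)}{\mu_i(1-\mu_i)}\Big)
\]
defines a distribution with mean $r$, and $\E[G_r]=D$.

\paragraph{Blocks.}
Let $N$ be even, let $a\in\{\frac1N,\dots,\frac{N-1}N\}$, and let $m\in(0,\frac12]$. The \emph{block} $(a,m)$ has one dimension, with prior mean $m$, for each $W\subset\{1,\dots,N\}$ of size $aN$. Its signal is a uniform $x\in\{1,\dots,N\}$, with posterior mean
\[
r^x_W=m+\epsilon\,(\ind{x\in W}-a).
\]
Dimensions outside the block stay at their prior means. Call this distribution $F_{a,m}$.

Consider the bets
\[
h^x(\theta)=\frac{N-1}{Na(1-a)}\ \avg_W\ \ind{x\in W}\,(\theta_W-m).
\]
For $x\ne x'$, the fraction of sets $W$ that contain $x$ but not $x'$ is $a(1-a)\frac N{N-1}$. Hence $h^x-h^{x'}\le(1-m)+m=1$, and the menu is feasible. All bets vanish at $\mu$, and $h^x(r^x)=\epsilon(1-\frac1N)$. So
\begin{equation}\label{eq:blockopt}
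\OPT(F_{a,m})\ge\epsilon\Big(1-\frac1N\Big).
\end{equation}
On the other hand,
\begin{align}
\Obj(S_c,F_{a,m})&=\epsilon\max\{(1-a)\,\tau(c,m),\ a\,\tau(c,1-m)\}\label{eq:blockmos}\\
&\le\frac{\epsilon}{1-m}\max\{(1-a)(1-c),\ ac\}.\label{eq:blockmos2}
\end{align}

\paragraph{The three bounds.}
Let the state consist of the blocks $(a,\frac1N)$ for all $a$, together with the block $(\frac12,\frac12)$. This fixes $D$. By Lemma~\ref{lem:baseline} it suffices to consider the rules $S_c$ and lotteries over them.

For (i), given $c$, choose $a$ within $1/N$ of $1-c$. Then \eqref{eq:blockmos2} gives
\[
\Obj(S_c,F_{a,1/N})\le\frac{\epsilon}{1-1/N}\Big(\frac14+\frac1N\Big).
\]
For (ii), \eqref{eq:blockmos} and \eqref{eq:blockmos2} give, for every $c$,
\[
\frac13\,\Obj(S_c,F_{1/2,1/2})+\frac23\,\Obj(S_c,F_{1/2,1/N})
\le\frac\epsilon3\min\{c,1-c\}+\frac{\epsilon\max\{c,1-c\}}{3(1-1/N)}\le\frac{\epsilon}{3(1-1/N)} .
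\]
Every lottery therefore has objective value at most $\frac{\epsilon}{3(1-1/N)}$ on one of these two distributions.

For the last statement, use the single block $(\frac12,m)$. Since $\tau\le1$, \eqref{eq:blockmos} gives $\Obj(S_c,F_{1/2,m})\le\epsilon/2$ for every $c$.

In each case, compare with \eqref{eq:blockopt} and take $N$ large. \qed

\section{Missing Proofs for Theorem~\ref{thm:main}}
\label{apx:main}

\subsection{Proof of Lemma~\ref{lem:flow}}

Take a feasible menu and subtract a constant so that $h_\mu(\mu)=0$. Write $h_r(\theta)=\xi(r)\cdot(\theta-\mu)-\pi(r)$, where $\pi\ge0$. Let
\[
\Delta_i(r,r')=(1-\mu_i)\big(\xi_i(r)-\xi_i(r')\big)^++\mu_i\big(\xi_i(r')-\xi_i(r)\big)^+ .
\]
Maximizing $h_r-h_{r'}$ over the cube shows that $\sum_i\Delta_i(r,r')\le1+\pi(r)-\pi(r')$. Integrate against $f$. By \eqref{eq:net} and $\pi\ge0$,
\[
\sum_i\int\Delta_i\dd f\le f(R\times R)+\E[\pi(r)] .
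\]
Next apply \eqref{eq:cut} to $U=\{r:\xi_i(r)>t\}$ and integrate over $t\in\mathbb R$. Since $\E[r_i-\mu_i]=0$, this gives
\[
\E[\xi_i(r)(r_i-\mu_i)]\le\int\Delta_i\dd f .
\]
The value of the menu is $\sum_i\E[\xi_i(r)(r_i-\mu_i)]-\E[\pi(r)]$, which is therefore at most $f(R\times R)$. \qed

\subsection{Proof of Lemma~\ref{lem:pad}}

For nonempty $K\subseteq\cM$, let $I_Kg$ be the function that agrees with $g$ on $K$, is linear between consecutive points of $K$, and is constant beyond the extreme points. If $g$ is admissible, so is $I_Kg$, by Definition~\ref{def:adm} and Lemma~\ref{lem:adm}(ii).

Start with $g_r=\phi_r$. We maintain admissible functions $g_r\ge\phi_r$ with $\E[g_r]\le V$ on $\cM$. Let $K$ be the set of points of $\cM$ at which equality holds. Initially $K$ is nonempty, by the definition of $V$.

Suppose that $K\ne\cM$, and put $\bar g_r=\max\{g_r,I_Kg_r\}$. This function is admissible and equals $g_r$ on $K$. Since $\E[I_Kg_r]$ is identically $V$, we have $\E[\bar g_r]\ge V$ everywhere. Replace $g_r$ by $(1-t)g_r+t\bar g_r$, with the largest $t\in[0,1]$ for which the expectation stays at most $V$ on $\cM$. The set $K$ loses no point and gains at least one.

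After at most $2n$ steps $K=\cM$, and the functions $I_{\cM}g_r$ have the required properties. Every step preserves continuity in $r$. \qed

\subsection{Proof of Lemma~\ref{lem:path}}

Replacing $(s,m_0)$ by $(-s,1-m_0)$ leaves \eqref{eq:path} unchanged, so assume $m_0\le1/2$. Integrals without limits are over $[0,1]$.

\paragraph{Step 1: Change of variables.}
For $t\in[0,1]$ define
\[
\psi_0(t)=(1+t)\,s\Big(\frac t{1+t}\Big),\qquad \psi_1(t)=(1+t)\,s\Big(\frac1{1+t}\Big).
\]
At $m=\frac t{1+t}$ we have $\psi_0'=\beta$ and $\psi_0-t\psi_0'=\alpha$. At $m=\frac1{1+t}$ we have $\psi_1'=\alpha$ and $\psi_1-t\psi_1'=\beta$. In both cases $k\,|\mathrm dm|=\frac T2\,|\mathrm dt|$. Put $p=(\psi_0+\psi_1)/2$ and $q=(\psi_0-\psi_1)/2$. Then
\begin{equation}\label{eq:constraints}
|p'|+|q'|\le1,\qquad |p-tp'|\le1,\qquad q(1)=0 .
\end{equation}
Define the quadratic form
\[
\cE(g)=\int(g-tg')\,g'=\frac{g(1)^2-g(0)^2}{2}-\int t\,g'^2 .
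\]
The first term of \eqref{eq:path} is $\frac T2\big(\cE(\psi_0)+\cE(\psi_1)\big)=T\big(\cE(p)+\cE(q)\big)$.

Let $z=\frac{m_0}{1-m_0}\in(0,1]$ and $\lambda=\frac2{1+z}$. The third term of \eqref{eq:path} is $\lambda(q(z)-|p(z)|)$, and $q(z)=-\int_z^1q'$. For the second term, let $b(t)=\frac35$ for $t\le\frac14$ and $b(t)=\frac{13}{12}$ for $t>\frac14$. Then
\[
\int d\,s'=\frac35\big(s(1)-s(0)\big)+\frac{29}{48}\big(s(\tfrac45)-s(\tfrac15)\big)
=-\frac65q(0)-\frac{29}{30}q(\tfrac14)=2\int b\,q' .
\]
Since $1-2m_0=\frac{1-z}{1+z}$, the left side of \eqref{eq:path} equals
\[
\Phi=T\cE(p)+T\cE(q)+\lambda\int w\,q'-\lambda|p(z)|,\qquad w(t)=(1-z)\,b(t)-\ind{t>z}.
\]
We show that \eqref{eq:constraints} implies $\Phi\le T-2$. Replacing $p$ by $-p$ if necessary, assume $p(z)\ge0$. Since $q(1)=0$, we have $\cE(q)\le-\int t\,q'^2\le0$. Let $I=\int p'$.

\paragraph{Step 2: The case $TI\ge\lambda$.}
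Let $O=\int(p-tp')$, so that $O\le1$. Integration by parts gives $O=p(1)-2\int tp'$. It follows that
\[
\cE(p)=OI-\int t\,(p'-I)^2,\qquad p(z)=O+\int v\,p',\qquad\text{where } v(t)=2t-\ind{t>z}.
\]
Note that $\int v=z$. Using $|q'|\le1-p'$, then $O\le1$ and $\lambda(1+z)=2$, we get
\begin{align*}
\Phi&\le O\,(TI-\lambda)-\lambda\int v\,p'+\lambda\int|w|\,(1-p')\\
&\le T-2-\int(1-p')\big(T-\lambda v-\lambda|w|\big).
\end{align*}
It suffices to show that $\lambda(v+|w|)\le T$, that is, $v\pm w\le\frac{13}{12}(1+z)$. First,
\[
v+w=2t-2\cdot\ind{t>z}+(1-z)b\le2z+\tfrac{13}{12}(1-z)\le\tfrac{13}{12}(1+z).
\]
Second, $v-w=2t-(1-z)b$ is at most $\frac12$ for $t\le\frac14$. For $t>\frac14$ it is at most $1+z$, because $b\ge1$ there.

\paragraph{Step 3: The case $TI<\lambda$.}
Let $X=\int_z^1p'$ and $Y=\int_0^zp'$. Then
\[
\cE(p)=p(z)\,I+\frac{X^2-Y^2}{2}-\int t\,p'^2,
\]
and $p(z)(TI-\lambda)\le0$. Put $x=|q'|\in[0,1]$ and $\gamma=\lambda|w|/T=\frac{12}{13(1+z)}|w|$. We obtain
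\begin{equation}\label{eq:reduced}
\frac\Phi T\le\Big(\frac{X^2}2-\int_z^1t\,p'^2\Big)+\int(\gamma x-tx^2).
\end{equation}
We must bound the right side by $(T-2)/T=1/13$. Steps 4 and 5 do this for small and large $z$.

\paragraph{Step 4: The range $z\le1/4$.}
The function $\gamma$ is constant on each of $(0,z)$, $(z,\frac14)$ and $(\frac14,1)$, with values
\[
\gamma_1=\frac{36}{65}\cdot\frac{1-z}{1+z}>0.33,\qquad
\gamma_2=\frac{12}{65}\cdot\frac{2+3z}{1+z}>0.369,\qquad
\gamma_3=\frac{|z-\frac1{13}|}{1+z}.
\]
Let $\sigma=\max\{0.369-z,\frac14\}$. Since $\sigma\ln\frac1\sigma\le\frac1e<0.369\le\sigma+z$,
\[
\int_z^1\frac{\mathrm dt}{\max\{t,\sigma\}}=1-\frac z\sigma+\ln\frac1\sigma\le2 .
\]
By Cauchy--Schwarz, $X^2/2\le\int_z^1\max\{t,\sigma\}\,p'^2$. As $|p'|\le1-x$, inequality \eqref{eq:reduced} gives
\[
\frac\Phi T\le\int\Big(\gamma x-tx^2+\ind{t>z}\,(\sigma-t)^+(1-x)^2\Big)\dd t .
\]
For $t<\frac14$ we have $\gamma>t$, and for $z<t<\frac14$ we have $\gamma>\sigma$. So for $t<\frac14$ the integrand is at most
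\[
\gamma x-tx^2+(\gamma-t)(1-x)^2=\gamma-t+(2t-\gamma)\,x(1-x)\le\gamma-t+\tfrac14(2t-0.33)^+ .
\]
For $t>\frac14$ it is at most $(\sigma-t)^++\gamma_3^2/(4t)$. Integrating,
\[
\frac\Phi T\le z\gamma_1+\Big(\frac14-z\Big)\gamma_2-\frac1{32}+\frac{0.085^2}{4}+\frac{(0.119-z)^2}{2}+\frac{\ln4}4\Big(z-\frac1{13}\Big)^2 .
\]
Here $0.085^2/4<0.0019$ and $(\ln4)/4<0.35$. Since $1+z\le\frac54$,
\[
z\gamma_1+\Big(\frac14-z\Big)\gamma_2=\frac{12}{65}\Big(\frac12+\frac54z-\frac{29z^2}{4(1+z)}\Big)\le\frac6{65}+\frac3{13}z-\frac{348}{325}z^2 .
\]
Collecting powers of $z$,
\[
\frac\Phi T\le0.0722+0.058z-0.22z^2\le0.0722+\frac{0.058^2}{0.88}<0.0761<\frac1{13}.
\]

\paragraph{Step 5: The range $z>1/4$.}
Let $y=\frac{1-z}{1+z}\in[0,\frac35)$ and $L=\ln\frac1z=\ln\frac{1+y}{1-y}$. Since $L<2$, Cauchy--Schwarz shows that the first bracket in \eqref{eq:reduced} is at most $0$. On $(0,\frac14)$, $(\frac14,z)$ and $(z,1)$ the values of $\gamma$ are $\frac{36}{65}y$, $y$ and $\frac{6-7y}{13}$. Since $x\le1$,
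\[
\gamma x-tx^2\le\Big(\frac18-t\Big)^++\frac{\gamma^2}{4\max\{t,1/8\}} .
\]
Integrating,
\begin{align*}
\frac{4\Phi}T&\le\frac1{32}+\Big(\frac{36}{65}\Big)^2(1+\ln2)\,y^2+(\ln4-L)\,y^2+\frac{(6-7y)^2}{169}\,L\\
&\le\frac1{32}+1.906\,y^2+\frac{12}{169}(1+y)(3-10y)\,L .
\end{align*}
The ratio $L/y$ increases with $y$ and equals $\frac{10}3\ln\frac{13}7$ at $y=\frac3{10}$, where $3-10y$ changes sign. So the last term is at most $C(3y-7y^2-10y^3)$, where $C=\frac{40}{169}\ln\frac{13}7\in(0.146,\,0.147)$. Also $y^3\ge1.2y^2-0.36y$, because $y(y-0.6)^2\ge0$. Hence
\begin{align*}
\frac{4\Phi}T&\le0.032+0.441y+0.884y^2-1.46y^3\\
&\le0.032+0.967y-0.868y^2\le0.032+\frac{0.967^2}{3.472}<0.302<\frac4{13}.
\end{align*}
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm:lb}}
\label{apx:lb}

Let $N\ge4$ be even, $\eta=1/N$ and $m=1-1/\sqrt2$. For each $W\subset\{1,\dots,N\}$ of size $N/2$ there are two dimensions: $\theta_W$ with prior mean $m$, and $\tilde\theta_W$ with prior mean $\eta$. Let $\chi_W(x)=1$ if $x\in W$ and $\chi_W(x)=-1$ otherwise.

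The signals are $x\in\{1,\dots,N\}$, each with probability $\frac1{3N}$, and $+$ and $-$, each with probability $\frac13$. For a small $\epsilon>0$, their posterior means are
\begin{align*}
r^x_W&=m+\epsilon(1-m)\chi_W(x), & \tilde r^x_W&=\eta+\epsilon(1-\eta)\chi_W(x),\\
r^\pm_W&=m\pm\epsilon\,m(1-m), & \tilde r^\pm_W&=\eta .
\end{align*}
These average to the prior means.

\paragraph{Max-over-separate rules.}
For any $m'\in(0,1)$ we have $(1-m')\tau(c,m')\le1-c$ and $(1-m')\tau(c,1-m')\le c$. Taking $m'=m$ and $m'=\eta$ gives
\[
\phi_{r^x}(c)\le\epsilon\max\{c,1-c\}.
\]
For the other two signals,
\[
\phi_{r^+}(c)+\phi_{r^-}(c)=\epsilon\,m(1-m)\big(\tau(c,m)+\tau(c,1-m)\big)\le\epsilon\min\{c,1-c\}.
\]
Adding these bounds shows that $V(F)\le\epsilon/3$.

\paragraph{A better menu.}
Put $y=\frac{1-2m}{1-2\eta}$, $a=\frac1{1+y}$ and $b=2(1-\eta)-a$. Then $b\ge1-a=ay$. Consider the bets
\begin{align*}
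h^x&=\avg_W\ \chi_W(x)\big[a(\theta_W-m)+b(\tilde\theta_W-\eta)\big],\\
h^\pm&=\pm a\,\avg_W\big[(\theta_W-m)-y(\tilde\theta_W-\eta)\big].
\end{align*}
All of them vanish at $\mu$. They also vanish at the center of the cube, by $\avg_W\chi_W(x)=0$ and the choice of $y$. The largest difference between two of them on the cube is therefore half the $\ell_1$ distance between their coefficient vectors. These distances are as follows.
\begin{itemize}
\item A fraction $\frac{N}{2(N-1)}$ of the sets $W$ separates $x$ from $x'\ne x$. So $h^x$ and $h^{x'}$ are at distance $(a+b)\frac N{N-1}=2$.
\item Since $b\ge ay$, the bets $h^x$ and $h^\pm$ are at distance
\[
\avg_W\big(|a\chi_W(x)\mp a|+|b\chi_W(x)\pm ay|\big)=a+b\le2 .
\]
\item The bets $h^+$ and $h^-$ are at distance $2a(1+y)=2$.
\end{itemize}
So the menu is feasible. Letting each signal take the bet that bears its name,
\[
\OPT(F)\ge\frac\epsilon3\big[a(1-m)+b(1-\eta)+2a\,m(1-m)\big].
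\]
As $N\to\infty$, we have $a\to\frac1{2(1-m)}$ and $a+b\to2$. The bracket therefore tends to
\[
2+\frac{m(1-2m)}{2(1-m)}=\frac72-\sqrt2 .
\]
Since $V(F)\le\epsilon/3$, the theorem follows by taking $N$ large. \qed

\end{document}
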